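\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathscr{A}}
\newcommand{\M}{\mathscr{M}}
\renewcommand{\P}{\mathscr{P}}
\newcommand{\Q}{\mathscr{Q}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\ox}{\otimes}
\newcommand{\parr}{\oplus}
\newcommand{\wdot}{\circ}
\newcommand{\bdot}{\bullet}
\newcommand{\arr}{\rightsquigarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\sq}{\mathbin{\square}}
\newcommand{\0}{\mathbf{0}}

\begin{document}

\title{The representability of message passing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cockett and Pastro identified linear (additive) actegories with the categories of maps of representable (additive) poly-actegories. This paper gives a short and complete proof of their theorem. In one direction the coherence conditions follow by cancelling universal polymaps, twelve of them by a single naturality argument. In the other each message type $A$ is replaced by the channel type $A\wdot\top$, so that the poly-actegory inherits its compositions and their laws from an ordinary polycategory.
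\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

How much must be checked in order to know that a categorical semantics for message passing is the right one? In the logic of Cockett and Pastro~\cite{CP}, which underlies the language CaMPL~\cite{CHLS}, the proofs form a \emph{poly-actegory} and the models are \emph{linear actegories}. Their main theorem~\cite[Theorem~6.1]{CP} says that these come to the same thing when the connectives are representable.

The original argument, the only one we know of, is a recipe for a long verification. A linear actegory has twenty-seven families of coherence conditions. These are to be checked by rewriting circuits, in a calculus with scope boxes, and one is worked as a sample. For the converse two compositions are assembled from the actions and the linear distributions. Their associativity and interchange laws must then be checked, and again one is worked as a sample.

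Two observations allow a complete proof without either verification. The first is that the structure maps are natural even with respect to processes which have extra wires. Twelve of the conditions are just naturality with respect to the process $A\mid X\to A\wdot X$ which sends a message, and the others take a line or two. The second is that a message of type $A$ may be replaced by a channel of type $FA=A\wdot\top$. A process $\Phi\mid\Gamma\to\Delta$ can therefore be \emph{defined} as an ordinary polymap $F\Phi,\Gamma\to\Delta$. Both compositions become ordinary cuts, whose laws are already known.

Both observations have ancestors. The first adapts Kock's correspondence between strength and enrichment~\cite{Kock}, in the form where an action is a copower in one of Wood's graded categories (see~\cite{Wood,LW}, and~\cite{CN} for copowers in message passing). Obtaining coherence from universality is Hermida's method~\cite{Her}. As for the second, actions of the form $FA\ox X$ occur among the examples in~\cite[\S4.2]{CP}, and Capucci and Gavranovi\'c~\cite{CG} classify monoidal actegories by monoidal functors. Shulman~\cite{Shu} defines two-sorted polymaps through such a functor when the first sort is cartesian. What is added here is that the axioms of an arbitrary linear actegory force this form, including the contravariant action and all the distributions.

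We assume the classical representability theorems for multicategories and for polycategories, as Cockett and Pastro also do. They are stated in Section~\ref{sec-tiers}, and neither involves an action. From~\cite{CP} we take only definitions.

\medskip
\paragraph*{Outline of the paper.}
Section~2 recalls linear actegories and Section~3 recalls poly-actegories. Section~4 proves the theorem, together with the uniqueness of the poly-actegory and the additive case.

\section{Linear actegories}

Composition is written in diagrammatic order, and all monoidal structures, multicategories and polycategories are symmetric.

\subsection{The data}

Let $(\A,*,I)$ be a monoidal category and let $(\X,\ox,\top,\parr,\bot)$ be a linearly distributive category~\cite{CS}. Their constraints are written $a,l,r,c$ with the connective as a subscript. For $*$ and $\ox$ the map $a$ moves brackets to the right and $l,r$ delete units, while for $\parr$ they go the other way. The linear distributions are
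\[
d^\ox_\parr:X\ox(Y\parr Z)\to(X\ox Y)\parr Z,\qquad
d^\parr_\ox:(X\parr Y)\ox Z\to X\parr(Y\ox Z).
\]

A \emph{linear actegory} has, in addition, functors $\wdot:\A\times\X\to\X$ and $\bdot:\A^{\mathrm{op}}\times\X\to\X$. There is an adjunction $A\wdot-\dashv A\bdot-$, natural in $A$, with unit $n$ and counit $e$. There are natural maps
\begin{align*}
u_\wdot&:I\wdot X\to X, & a^*_\wdot&:(A*B)\wdot X\to A\wdot(B\wdot X),\\
u_\bdot&:X\to I\bdot X, & a^*_\bdot&:A\bdot(B\bdot X)\to(A*B)\bdot X,
\end{align*}
and natural maps $\lambda_K:A\wdot KX\to K(A\wdot X)$ and $\rho_K:K(A\bdot X)\to A\bdot KX$ for the functors $K$ below, which have the following names in~\cite{CP}.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccccc}
K & -\ox Y & Y\ox- & -\parr Y & Y\parr- & B\bdot-\\ \hline
\lambda_K & a^\wdot_\ox & a^\wdot_{\ox'} & d^\wdot_\parr & d^\wdot_{\parr'} & d^\wdot_\bdot\\
\rho_K & d^\bdot_\ox & d^\bdot_{\ox'} & a^\bdot_\parr & a^\bdot_{\parr'} &
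\end{array}
\]
The maps named $u$ or $a$ are invertible. Put $a^{*'}_\wdot=(c_*\wdot X);a^*_\wdot$ and $a^{*'}_\bdot=a^*_\bdot;(c_*\bdot X)$. Extend $\lambda$ to composite functors by $\lambda_{\mathrm{id}}=1$ and $\lambda_{KL}=\lambda_K;K\lambda_L$.

\subsection{The coherence conditions}

The \emph{duality} reverses the maps of $\X$ and exchanges $\ox$ with $\parr$, $\top$ with $\bot$, $\wdot$ with $\bdot$, $n$ with $e$, and $\lambda$ with $\rho$; the map $d^\wdot_\bdot$ is self-dual. The other \emph{symmetries} reverse the arguments of $*$, $\ox$ or $\parr$, exchanging primed and unprimed maps. The conditions are the following, together with their images under the duality and the symmetries. Condition (C$k$) is the diagram numbered $(k)$ in~\cite[\S4.2]{CP}; we have only regrouped them.

\smallskip\noindent[Action.]
\begin{align*}
a^*_\wdot;(A\wdot u_\wdot)&=r_*\wdot X, \tag{C3}\\
a^*_\wdot;u_\wdot&=l_*\wdot X, \tag{C4}\\
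(a_*\wdot X);a^*_\wdot;(A\wdot a^*_\wdot)&=a^*_\wdot;a^*_\wdot. \tag{C11}
\end{align*}
[Strength.] For $K=-\ox Y$, $-\parr Y$ and $C\bdot-$ respectively,
\begin{align*}
\lambda_K;Ku_\wdot&=u_\wdot, \tag{C8, C7, C9}\\
a^*_\wdot;(A\wdot\lambda_K);\lambda_K&=\lambda_K;Ka^*_\wdot. \tag{C13, C16, C12}
\end{align*}
[Interchange.] For $\square=\ox$ and $\parr$ respectively, on $(A*B)\wdot(X\sq Y)$,
\[
a^*_\wdot;(A\wdot\lambda_{X\sq-});\lambda_{-\sq(B\wdot Y)}
=a^{*'}_\wdot;(B\wdot\lambda_{-\sq Y});\lambda_{(A\wdot X)\sq-}. \tag{C15, C21}
\]
[Naturality.] The equation $\lambda_K;\theta=(A\wdot\theta);\lambda_L$ holds for each of the following maps $\theta:KX\to LX$, regarded as a transformation in the variable $X$.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{lrl}
\text{(C1)} & c_\ox: & X\ox Y\to Y\ox X\\
\text{(C2)} & c_\parr: & X\parr Y\to Y\parr X\\
\text{(C5)} & r_\ox: & X\ox\top\to X\\
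\text{(C6)} & r_\parr: & X\to X\parr\bot\\
\text{(C10)} & u_\bdot: & X\to I\bdot X\\
\text{(C14)} & a_\ox: & (X\ox Y)\ox Z\to X\ox(Y\ox Z)\\
\text{(C17)} & d^\bdot_\ox: & (B\bdot Y)\ox X\to B\bdot(Y\ox X)\\
\text{(C18)} & d^\ox_\parr: & X\ox(Y\parr Z)\to(X\ox Y)\parr Z\\
\text{(C19)} & d^\parr_\ox: & (X\parr Y)\ox Z\to X\parr(Y\ox Z)\\
\text{(C20)} & a_\parr: & X\parr(Y\parr Z)\to(X\parr Y)\parr Z\\
\text{(C22)} & d^\bdot_\ox: & (B\bdot X)\ox Y\to B\bdot(X\ox Y)\\
\text{(C23)} & a^\bdot_\parr: & (B\bdot X)\parr Y\to B\bdot(X\parr Y)
\end{array}
\]
[Adjunction.] With $K=-\ox Y$ and $-\parr Y$ respectively in the last line,
\begin{align*}
n;(I\bdot u_\wdot)&=u_\bdot, \tag{C24}\\
n;((A*B)\bdot a^{*'}_\wdot)&=n;(A\bdot n);a^*_\bdot, \tag{C25}\\
n;(A\bdot\lambda_K)&=Kn;\rho_K. \tag{C26, C27}
\end{align*}

A linear actegory is \emph{additive} if $\A$ has finite coproducts, each $A*-$ and each $-\wdot X$ preserves them, and each $-\bdot X$ turns them into products.

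\section{Poly-actegories}

\subsection{Polymaps and links}

A \emph{poly-actegory} $\P$ has a multicategory $\M$ of message types $A,B,\dots$, a collection of channel types $X,Y,\dots$, and sets $\P(\Phi\mid\Gamma;\Delta)$ of \emph{processes}. Here $\Phi$ lists the message inputs, $\Gamma$ the channel inputs and $\Delta$ the channel outputs. Two processes may be cut along a channel, and a multimap may be substituted for a message input. The laws say that multimaps and processes together form a polycategory~\cite[\S6.3]{CP}. The \emph{maps} of $\P$ are the multimaps $A\to B$, forming a category $\A$, and the processes $\emptyset\mid X\to Y$, forming a category $\X$.

We give names to inputs and outputs, or \emph{wires}, and suppress permutations. Polymaps with one output are often written as terms in which each input is used once.

A process $\Phi\mid\Gamma\to\Delta,\underline X$ is \emph{universal} in its underlined, or \emph{principal}, wire if cutting with it gives bijections
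\[
\P(\Psi\mid X,\Gamma';\Delta')\to\P(\Phi,\Psi\mid\Gamma,\Gamma';\Delta,\Delta').
\]
Universality in a channel input is dual. A multimap $\Phi\to\underline A$ is universal if substituting it gives bijections both on multimaps and on processes. The poly-actegory is \emph{representable} if it is equipped with the following universal polymaps, which we call \emph{links}:
\[
\begin{array}{lll}
p*q:A,B\to\underline{A*B},\quad & x\ox y:X,Y\to\underline{X\ox Y},\quad & \underline{X\parr Y}\to X,Y,\\[1ex]
i:\emptyset\to\underline I, & t:\emptyset\to\underline\top, & \underline\bot\to\emptyset,\\[1ex]
& \iota_p:A\mid X\to\underline{A\wdot X}, & \eps_p:A\mid\underline{A\bdot X}\to X.
\end{array}
\]
The subscript $p$ names the message wire, so that $\iota_{p*q}$, for example, is the result of substituting $p*q$ in that wire.

Universal polymaps can be cancelled from equations. Cutting the principal wire of one onto a non-principal wire of another gives a universal polymap, since bijections compose. If $s$ is universal in an output and $g$ is a map, then $s;g$ is universal exactly when $g$ is invertible, by the Yoneda lemma.

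Finally, $\P$ is \emph{additive} if it validates the rules for sums of messages. That is, there are a message type $\0$ and maps $A\to A+B\leftarrow B$ for which $H(\0)$ is a singleton and $H(A+B)\to H(A)\times H(B)$ is bijective, whenever $H$ is $\M(\Phi,-;C)$ or $\P(\Phi,-\mid\Gamma;\Delta)$.

\subsection{Arrows and operators}\label{sec-arrows}

An \emph{arrow} $f:X\arr Y$ is a process with a chosen channel input $X$ and a chosen output $Y$. Its other wires are \emph{side wires}. Arrows compose by cut, and the side wires keep their names.

Call $-\ox Y$, $Y\ox-$ and $A\wdot-$ the \emph{positive operators}. The link of such a $K$ is an arrow $\iota_K:X\arr KX$ with one side wire. Call $-\parr Y$, $Y\parr-$ and $A\bdot-$ the \emph{negative operators}; their links are arrows $\eps_K:KX\arr X$. For an arrow $f$, universality defines an arrow $Kf$ with the same side wires by
\begin{equation}\label{eq-K}
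\iota_K;Kf=f;\iota_K\qquad\text{or}\qquad Kf;\eps_K=\eps_K;f.
\end{equation}
For a map $h$ of $\A$ it defines $h\wdot X$ and $h\bdot X$ by
\begin{equation}\label{eq-h}
\iota_p;(h\wdot X)=\iota_{h(p)},\qquad (h\bdot X);\eps_p=\eps_{h(p)}.
\end{equation}
By cancellation these operations preserve identities and composites, and $K$ commutes with substitution in a side wire. Moreover, for arrows $f:X\arr X'$ and $g:Y\arr Y'$ and for $\square=\ox$ or $\parr$,
\begin{equation}\label{eq-bif}
(f\sq Y);(X'\sq g)=(X\sq g);(f\sq Y'),
\end{equation}
since cutting either side with the link gives a link with $f$ and $g$ on its two non-principal wires. The same reasoning makes $\wdot$ and $\bdot$ functors of two variables.

\subsection{The two tiers taken separately}\label{sec-tiers}

These are the classical results which we assume.

\smallskip\noindent
(R1) (See \cite{Her}, and \cite{EM,Elm} for the symmetric case.) The maps of a representable multicategory form a monoidal category, whose structure is defined by $(h*k)(p*q)=h(p)*k(q)$ and
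\begin{equation}\label{eq-mon}
\begin{aligned}
a_*((p*q)*w)&=p*(q*w), &\qquad l_*(i*p)&=p,\\
c_*(p*q)&=q*p, & r_*(p*i)&=p.
\end{aligned}
\end{equation}
Every monoidal category arises in this way, uniquely up to an isomorphism preserving maps and links. A symmetric monoidal functor $F$ extends to a morphism of multicategories which sends the links to the multimaps $FA,FB\to F(A*B)$ and $\emptyset\to FI$ given by its constraints.

\smallskip\noindent
(R2) (See \cite{CS}.) The maps of a representable polycategory form a linearly distributive category. The tensor is structured as in (R1) and the par dually. For a tensor operator $L$ and a par operator $K$, the distribution $d:LKY\to KLY$ is defined by
\begin{equation}\label{eq-d}
\iota_L;d;\eps_K=\eps_K;\iota_L,\qquad\text{equivalently}\qquad \iota_L;d=K\iota_L.
\end{equation}
Every linearly distributive category arises in this way, with the same uniqueness.

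\section{Representability and soundness}

We now prove Cockett and Pastro's theorem in the following form.

\begin{theorem}\label{thm-main}
The maps of a representable poly-actegory form a linear actegory. Every linear actegory, with all of its structure, arises in this way from a representable poly-actegory, which is unique up to an isomorphism preserving maps and links. The one is additive if and only if the other is.
\end{theorem}

\subsection{The structure maps}\label{sec-structure}

Let $\P$ be representable. By (R1) and (R2), $\A$ is monoidal and $\X$ is linearly distributive. The bijections
\[
\X(A\wdot X,Y)\cong\P(A\mid X;Y)\cong\X(X,A\bdot Y)
\]
are natural in all three variables by \eqref{eq-K} and \eqref{eq-h}. This is the adjunction. Its unit and counit, and the remaining structure maps, are given by
\begin{equation}\label{eq-def}
\begin{aligned}
\iota_p;e&=\eps_p, &\qquad n;\eps_p&=\iota_p,\\
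\iota_i;u_\wdot&=1, & u_\bdot;\eps_i&=1,\\
\iota_{p*q};a^*_\wdot&=\iota_q;\iota_p, & a^*_\bdot;\eps_{p*q}&=\eps_p;\eps_q,\\
\iota_p;\lambda_K&=K\iota_p, & \rho_K;\eps_p&=K\eps_p.
\end{aligned}
\end{equation}
It follows that $\iota_{p*q};a^{*'}_\wdot=\iota_p;\iota_q$, and that $\iota_p;\lambda_K=K\iota_p$ for composite $K$ as well. For a single operator $K$, the definition of $\lambda_K$ is equivalent by \eqref{eq-K} to
\begin{equation}\label{eq-lam}
\iota_K;\iota_p;\lambda_K=\iota_p;\iota_K\qquad\text{or}\qquad
\iota_p;\lambda_K;\eps_K=\eps_K;\iota_p,
\end{equation}
according as $K$ is positive or negative. In particular the definition of $d^\wdot_\bdot$ is self-dual. The maps $u_\wdot$, $a^*_\wdot$, $a^\wdot_\ox$ and $a^\wdot_{\ox'}$ carry one universal polymap to another, so they are invertible, as are their duals.

We claim that \emph{each structure map $\theta$ other than $n$ and $e$, including those of the linearly distributive category, is natural in all its variables, and in a channel variable it is natural for all arrows:}
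\begin{equation}\label{eq-nat}
Kf;\theta=\theta;Lf\qquad\text{for }\theta:KX\to LX\text{ and }f:X\arr X'.
\end{equation}
The typical case is the middle variable of a distribution, where \eqref{eq-K} and \eqref{eq-d} give
\[
\iota_L;LKf;d;\eps_K=Kf;\eps_K;\iota_L=\eps_K;f;\iota_L=\eps_K;\iota_L;Lf=\iota_L;d;KLf;\eps_K,
\]
and the two links cancel.

For the general case fix a variable, and let $f$ be an arrow between two values of it (a map of $\A$, for a message variable). A formula containing the variable once acts on $f$, so $f$ can be attached to a wire of that type. Consider a family $s$ of polymaps in which the variable occurs on two wires, once on each. Say that $f$ \emph{slides through} $s$ if attaching it to either wire gives the same result. By the definitions of the functors, $f$ slides through identities and through any link which involves the variable.

Now cut a link $\ell$ onto $s$, along a wire which carries the variable if $\ell$ involves it. Attaching $f$ to the composite is the same as attaching it to the corresponding wire of $s$ and then cutting with $\ell$: one either slides $f$ through $\ell$ or uses the interchange law. So if $f$ slides through $s$, it slides through the composite. When the cut is along the principal wire of $\ell$ the converse also holds, by cancellation.

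Each $\theta$ is defined by one of \eqref{eq-mon}, \eqref{eq-d}, \eqref{eq-lam}, the middle two rows of \eqref{eq-def}, or their duals. The left side is $\theta$ with links cut on successively along their principal wires. The right side is an identity, a link, or a cut of two links whose common variables all lie on the cut wire. Hence $f$ slides through the right side, and therefore through $\theta$. This proves the claim.

\subsection{The coherence conditions}\label{sec-coherence}

Reversing all channels of $\P$, or exchanging the two non-principal wires in the links for $*$, $\ox$ or $\parr$, gives another representable poly-actegory. These operations permute the defining equations just as the duality and the symmetries permute the structure maps. So only the conditions displayed in Section~2 need proof. In each case we compose both sides with a universal polymap and apply \eqref{eq-K}, \eqref{eq-h} and \eqref{eq-def}.

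\smallskip\noindent[Action.] Precompose (C3), (C4) and (C11) with $\iota_{p*i}$, $\iota_{i*p}$ and $\iota_{(p*q)*w}$. Both sides become, respectively, $\iota_p$, $\iota_p$ and $\iota_w;\iota_q;\iota_p$.

\smallskip\noindent[Strength.] We have $\iota_i;\lambda_K;Ku_\wdot=K(\iota_i;u_\wdot)=1=\iota_i;u_\wdot$. Next, whenever the left side is defined,
\begin{equation}\label{eq-two}
\iota_{p*q};a^*_\wdot;(A\wdot\lambda_K);\lambda_L=\iota_q;\lambda_K;\iota_p;\lambda_L=K\iota_q;L\iota_p.
\end{equation}
For $L=K$ this is $K(\iota_{p*q};a^*_\wdot)=\iota_{p*q};\lambda_K;Ka^*_\wdot$, as required.

\smallskip\noindent[Interchange.] Precompose with $\iota_{p*q}$. By \eqref{eq-two} and its analogue for $a^{*'}_\wdot$, the two sides become $(X\sq\iota_q);(\iota_p\sq(B\wdot Y))$ and $(\iota_p\sq Y);((A\wdot X)\sq\iota_q)$. These agree by \eqref{eq-bif}.

\smallskip\noindent[Naturality.] All twelve conditions are \eqref{eq-nat} with $f=\iota_p$:
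\[
\iota_p;\lambda_K;\theta=K\iota_p;\theta=\theta;L\iota_p=\theta;\iota_p;\lambda_L=\iota_p;(A\wdot\theta);\lambda_L.
\]

\noindent[Adjunction.] Postcompose (C24) with $\eps_i$, (C25) with $\eps_{p*q}$, and (C26) and (C27) with $\eps_p$. Both sides become, respectively, $1$, $\iota_p;\iota_q$ and $K\iota_p$.

\smallskip
This accounts for all twenty-seven conditions, and proves:

\begin{proposition}\label{prop-maps}
With the structure above, the maps of a representable poly-actegory form a linear actegory.
\end{proposition}

\subsection{Messages as channels}\label{sec-F}

Now start from a linear actegory $(\A,\X)$. Let $\M$ and $\Q$ be the multicategory and polycategory given by (R1) and (R2). We work in $\Q$, where the tensor and par operators act on arrows as in Section~\ref{sec-arrows}. Put
\[
FA=A\wdot\top,\qquad \phi=(A\wdot l_\ox^{-1});a^\wdot_\ox:A\wdot X\to FA\ox X,
\]
so that $\phi$ is a natural isomorphism. Take $X=\top$ in (C5), (C14), (C8), (C13) and (C18), and precompose each with the map induced by $l_\ox^{-1}$. Use naturality and the unit laws $l_\ox=r_\ox$ at $\top$, $(l_\ox^{-1}\ox Z);a_\ox=l_\ox^{-1}$, and $l_\ox^{-1};d^\ox_\parr=l_\ox^{-1}\parr Z$. The results are, in order,
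\begin{equation}\label{eq-phi}
\begin{aligned}
\phi;r_\ox&=1,\\
a^\wdot_\ox;(\phi\ox Z);a_\ox&=\phi,\\
\phi;(u_\wdot\ox Y);l_\ox&=u_\wdot,\\
a^*_\wdot;(A\wdot\phi);a^\wdot_\ox&=\phi;(a^*_\wdot\ox Y),\\
d^\wdot_\parr;(\phi\parr Z)&=\phi;d^\ox_\parr.
\end{aligned}
\end{equation}

For variables $p:FA$, $q:FB$ and $x:X$ define polymaps of $\Q$ by
\[
p\cdot x=\phi^{-1}(p\ox x),\qquad i=u_\wdot^{-1}(t),\qquad p*q=(a^*_\wdot)^{-1}(p\cdot q).
\]
Their outputs are $A\wdot X$, $FI$ and $F(A*B)$. Each is universal, being a link followed by an isomorphism. Write $\iota_p$ for the arrow $x\mapsto p\cdot x$. Naturality of $\phi$, followed by the five equations \eqref{eq-phi} in order, gives
\begin{equation}\label{eq-terms}
\begin{aligned}
(h\wdot g)(p\cdot x)&=Fh(p)\cdot g(x),\\
p\cdot t&=p,\\
a^\wdot_\ox(p\cdot(y\ox z))&=(p\cdot y)\ox z,\\
u_\wdot(i\cdot y)&=y,\\
a^*_\wdot((p*q)\cdot y)&=p\cdot(q\cdot y),\\
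\iota_p;d^\wdot_\parr&=\iota_p\parr Z.
\end{aligned}
\end{equation}
For the third line, the isomorphism $(\phi\ox Z);a_\ox$ sends both sides to $p\ox(y\ox z)$. For the fifth, the isomorphism $(A\wdot\phi);a^\wdot_\ox$ sends both sides to $(p\cdot q)\ox y$. For the last, compose with $\phi\parr Z$ and use \eqref{eq-d}.

We next check that $p*q$ and $i$ make $F$ a symmetric monoidal functor. The polymap $p*q$ is natural because $\phi$ and $a^*_\wdot$ are, so we need the analogues of \eqref{eq-mon}. Take $X=\top$ and use \eqref{eq-terms}. Evaluating (C3) at $(p*i)\cdot t$ and (C4) at $(i*p)\cdot t$ gives
\[
Fr_*(p*i)=p=Fl_*(i*p).
\]
The right side of (C11) sends $((p*q)*w)\cdot t$ to $p\cdot(q\cdot w)$. Its left side is $Fa_*$ followed by an isomorphism which sends $(p*(q*w))\cdot t$ to the same term. Hence
\[
Fa_*((p*q)*w)=p*(q*w).
\]
By (C1) we have $a^\wdot_{\ox'}(p\cdot(x\ox y))=x\ox(p\cdot y)$. So the left side of (C15), with $X=Y=\top$, sends $(p*q)\cdot(t\ox t)$ to $p\ox q$. Its right side is $c_*\wdot(\top\ox\top)$ followed by an isomorphism which sends $(q*p)\cdot(t\ox t)$ to $p\ox q$. Cancelling this isomorphism and applying $(B*A)\wdot l_\ox$ gives
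\[
Fc_*(p*q)=q*p.
\]
By (R1), $F$ therefore extends to a morphism from $\M$ to the multicategory of one-output polymaps of $\Q$.

\subsection{Soundness}\label{sec-sound}

Keep $\M$ as the multicategory of messages, and define
\[
\P(\Phi\mid\Gamma;\Delta)=\Q(F\Phi,\Gamma;\Delta).
\]
Cut is the cut of $\Q$, and substitution of a multimap $h$ is cut with $Fh$. Since $F$ is a morphism of multicategories, every law of a poly-actegory is a law of $\M$ or of $\Q$. The links of $\Q$ remain universal in $\P$. So do the links of $\M$, because their images $p*q$ and $i$ are universal in $\Q$. The link for $\wdot$ is $\iota_p$.

For $\bdot$ take $\eps_p=\iota_p;e$. We must show that $s\mapsto s;\eps_p$ is a bijection
\[
\Q(\Gamma;A\bdot X,\Delta)\to\Q(FA,\Gamma;X,\Delta).
\]
This function commutes with cutting links onto $\Gamma$ and $\Delta$, so we may suppose that these lists, even if empty, are single objects $W$ and $Y$. Let $K=-\parr Y$. Then $s=g;\eps_K$ for a unique map $g:W\to(A\bdot X)\parr Y$. The last line of \eqref{eq-terms} and the dual of (C26) give
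\[
K\eps_p=\iota_p;d^\wdot_\parr;(e\parr Y)=\iota_p;(A\wdot a^\bdot_\parr);e,
\]
and so
\[
s;\eps_p=g;K\eps_p;\eps_K=\iota_p;\bigl(A\wdot(g;a^\bdot_\parr)\bigr);e;\eps_K.
\]
Thus we compose $g$ with an isomorphism, transpose across the adjunction, and cut with two universal polymaps. Each step is a bijection, so $\P$ is representable.

Proposition~\ref{prop-maps} now gives a second linear actegory structure on $(\A,\X)$, and we must see that it is the given one. Compare \eqref{eq-terms} and $\eps_p=\iota_p;e$ with the definitions \eqref{eq-K}, \eqref{eq-h} and \eqref{eq-def}. The two structures have the same functor $\wdot$, the same objects $A\bdot X$, and the same $e$, $u_\wdot$, $a^*_\wdot$, $a^\wdot_\ox$ and $d^\wdot_\parr$. In any linear actegory these determine the rest:
\begin{itemize}
\item The counit determines $n$ and the effect of $\bdot$ on maps.
\item (C24) gives $u_\bdot$. The duals of (C25), (C26) and (C27) give the adjoint transposes of $a^{*'}_\bdot$, $a^\bdot_\parr$ and $d^\bdot_\ox$, and hence also $a^*_\bdot$.
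\item (C1), (C2) and their duals give the remaining primed maps.
\item (C17) reads $(A\wdot d^\bdot_\ox);d^\wdot_\bdot;(B\bdot a^\wdot_{\ox'})=a^\wdot_{\ox'};d^\bdot_\ox$. When $X=\top$ the first factor is invertible, by the dual of (C6), and the third always is. This gives $d^\wdot_\bdot$ at $Y\ox\top$, and so at $Y$ by naturality.
\end{itemize}
We have proved:

\begin{proposition}\label{prop-sound}
The poly-actegory $\P(\Phi\mid\Gamma;\Delta)=\Q(F\Phi,\Gamma;\Delta)$ is representable, and its linear actegory of maps is the given one.
\end{proposition}

\subsection{Uniqueness and coproducts}

Let $\P$ be any representable poly-actegory, and apply the construction above to its maps. By (R1) and (R2) we may take $\M$ to be its multimaps and $\Q$ its processes without message inputs. The process $j(p)=\iota_p(t):A\mid\emptyset\to FA$ is universal, so cutting with copies of it gives bijections
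\[
\Q(F\Phi,\Gamma;\Delta)\to\P(\Phi\mid\Gamma;\Delta).
\]
These preserve identities, permutations, cuts and the links of $\Q$. By \eqref{eq-lam},
\[
\phi(\iota_p(x))=a^\wdot_\ox(\iota_p(t\ox x))=j(p)\ox x.
\]
Thus $j(p)\cdot x=\iota_p(x)$, and the links for $\wdot$ and $\bdot$ are preserved too. Substitution is preserved provided that
\[
Fh(j(p_1),\dots,j(p_k))=j(h(p_1,\dots,p_k))
\]
for every multimap $h$. For a map this is \eqref{eq-h}. For the links $i$ and $p*q$ it follows from the middle rows of \eqref{eq-def} and $j(p)\cdot x=\iota_p(x)$. Every multimap is a composite of links and a map, so the bijections form the required isomorphism.

Lastly, let $D$ be the $*$-product of $\Phi$, let $W=D\wdot\bigotimes\Gamma$, and let $Z=\bigoplus\Delta$. The links give bijections, natural in $A$,
\begin{gather*}
\M(\Phi,A;C)\cong\A(D*A,C),\\
\P(\Phi,A\mid\Gamma;\Delta)\cong\X(A\wdot W,Z)\cong\X(W,A\bdot Z).
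\end{gather*}
Up to isomorphism every object of $\A$ occurs as a $D$, and every pair of objects of $\X$ as a $W$ and $Z$. So the additivity condition on multimaps says that $\A$ has finite coproducts which each $D*-$ preserves. The condition on processes says that each $-\wdot W$ preserves them, or equivalently that each $-\bdot Z$ turns them into products. This completes the proof of Theorem~\ref{thm-main}. \qed

\section{Conclusion}

Cockett and Pastro allowed that their list of coherence conditions might have omissions. Proposition~\ref{prop-sound} confirms that it has none: an equation between structure maps which holds in every representable poly-actegory holds in every linear actegory.

The list is in fact longer than necessary. Sections~\ref{sec-F} and~\ref{sec-sound} never use (C7), (C9), (C10), (C12), (C16), or (C19)--(C23) for the given structure. Data satisfying the other seventeen families therefore still coincide with the maps of a representable poly-actegory, and so satisfy these ten by Proposition~\ref{prop-maps}.

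\end{document}
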